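\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathrm s}
\newcommand{\g}{\mathrm g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Plane waves of the two-dimensional Klein-Gordon equation]{Asymptotic stability of plane waves for the two-dimensional complex Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the plane waves of the complex nonlinear Klein-Gordon equation in two space dimensions are asymptotically stable under small, smooth, localized perturbations, when the wave vector is timelike and the nonlinearity is defocusing. In the rest frame of the wave the perturbation scatters to a solution of the linearized equation. No symmetry or neutrality of the perturbation is assumed, and the amplitude of the wave is arbitrary.
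\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}

A periodic wave which is perturbed in a bounded region is neither periodic nor localized, and the usual variational theory of stability for Hamiltonian equations does not apply to it. One expects nevertheless that, if the wave is spectrally stable, dispersion will carry the perturbation away. We study this question for the complex Klein-Gordon equation
\begin{equation}\label{KG}
\partial_t^2\phi-\Delta\phi+F(|\phi|^2)\phi=0,\qquad x\in\R^2,
\end{equation}
where $F$ is smooth and real-valued, and for its plane waves
\begin{equation}\label{pw}
\phi_*(t,x)=ae^{i(\tau t-k\cdot x)},\qquad a>0,\qquad \tau^2-|k|^2=F(a^2).
\end{equation}
We assume throughout that
\begin{equation}\label{hyp}
F(a^2)>0,\qquad F'(a^2)>0.
\end{equation}
The first condition says that the wave has a rest frame, in which it describes a relativistic superfluid of constant charge density. Such a wave is linearly unstable if $F'(a^2)<0$. Every plane wave of the defocusing cubic Klein-Gordon equation, $F(r)=1+r$, or of the defocusing cubic wave equation, $F(r)=r$, satisfies \eqref{hyp}.

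In one dimension, Bukieda, Gar\'enaux and de Rijk \cite{BGR} proved that spectrally stable plane waves are orbitally stable, locally in space, under localized perturbations. Their method is variational, in the spirit of Zhidkov \cite{Z}, and gives no decay. They raised the question of \emph{asymptotic} stability in higher dimensions, and noted that they knew of no such result for periodic waves of a dispersive Hamiltonian system. For periodic waves of the KdV equation, see \cite{Ro} for linear asymptotic stability and \cite{BR} for nonlinear stability.

The nonrelativistic version of the problem is the stability of the constant solution of the Gross-Pitaevskii equation. Gustafson, Nakanishi and Tsai proved small data scattering in dimensions at least four \cite{GNT1} and in dimension three \cite{GNT3}; see also \cite{GHN}, and \cite{Y} for a charged condensate in $\R^3$. In dimension two they constructed dispersive solutions with prescribed final data \cite{GNT2}.

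Dimension two is critical for these problems, since the perturbation obeys a quadratic equation and linear waves decay like $t^{-1}$. Several quadratic systems in the plane with a mass gap are known to have global small solutions \cite{OTT,IP,LW,DIP}. Here the linearized equation has two branches, a \emph{gapped} one and a gapless \emph{sound} branch. Three-wave resonances exclude a global normal form, and the sound branch creates space-time resonances at zero frequency.

Our purpose is to answer the question of \cite{BGR} in dimension two for all the waves satisfying \eqref{hyp}. In the rest frame (Theorem \ref{main}), the solution converges uniformly to the plane wave at the rate $t^{-2/3}$, with no phase shift. The perturbations of the modulus and of the derivatives of the phase scatter, and they decay at the optimal rate $t^{-1}$ in time average. Traveling waves are treated in Theorem \ref{travel}. To our knowledge no decay result was available for this problem.

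We use the method of space-time resonances \cite{GMS,GNT3}, which builds on the normal forms of \cite{Sh}. The idea of writing a symbol as a combination of the phase and of its gradient is taken from \cite{GMS,PS}. That of combining many rotation derivatives with a norm on the profile is taken from \cite{DIP}. Three points are specific to our setting. An algebraic identity excludes all space-time resonances other than those involving a sound wave of zero frequency, for every value of the parameters. Near the remaining resonances the division by the phase and its gradient can be done explicitly, once each of the three frequencies is written in polar coordinates. Lastly, the profile is not localized enough to rule out a refocusing near $x=0$. We recover the rate $t^{-1}$ on average by applying Kato's smoothing effect on short time intervals.

\subsection{Organization of the paper}
Section 2 describes the two branches of the dispersion relation. Section 3 contains the stability theorem in the rest frame, together with the linear and multilinear estimates on which it relies. Section 4 deals with traveling plane waves, and Section 5 lists some cases which remain open.

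\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of time, of the frequencies and of the size of the perturbation, and $A\approx B$ if $A\lesssim B\lesssim A$. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$, and $\jp x=(1+|x|^2)^{1/2}$. Constants coming from the normalization of the Fourier transform are omitted.

Frequencies are written $\xi=\rho\vartheta$ with $\vartheta=(\cos\alpha,\sin\alpha)$. A function of $\rho$ is identified with the corresponding radial function and Fourier multiplier. We denote by $\mathcal R$ the multiplier $e^{i\alpha}$ and by $\Omega$ the rotation vector field, in $x$ or in $\xi$. The family $(\Omega^lh)_{l\le n}$ is written $\Omega^{\le n}h$. The class $\mathcal M$ consists of the finite sums of functions $p(\rho)e^{in\alpha}$ with $p\in C^\infty[0,\infty)$ and $|p^{(l)}|\lesssim_l\jp\rho^{-l}$. The letter $\fa$ stands for an element of $\mathcal M$.

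We fix a smooth cutoff $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi(\rho)=\chi_0(\rho)-\chi_0(2\rho)$. The letter $\lambda$ denotes an element of $2^{\mathbb Z}$.

We will use the following consequence of the Tarski-Seidenberg theorem \cite[Appendix A.2]{H}.
\begin{quote}
(TS) If $(E_\nu)_{0<\nu\le1}$ is a semialgebraic family of compact sets, and $p$ is positive, continuous and semialgebraic on their union, then there is $C$ such that $p\ge\nu^C$ on $E_\nu$ for all small $\nu$.
\end{quote}

\section{The dispersion relation}

Define positive constants $\mu,M,m,c$ by
\[
\mu^2=F(a^2),\qquad M^2=2a^2F'(a^2),\qquad m^2=M^2+4\mu^2,\qquad c=M/m.
\]
In the rest frame the plane wave is $ae^{i\mu t}$. We write
\begin{equation}\label{polar}
\phi=ae^{u+i(\mu t+\theta)},\qquad U=(u,\partial_tu,\nabla u,\partial_t\theta,\nabla\theta),
\end{equation}
with $u,\theta$ real. With $Q_0(u,\theta)=\partial_tu\,\partial_t\theta-\nabla u\cdot\nabla\theta$, equation \eqref{KG} becomes
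\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t^2u-\Delta u+M^2u-2\mu\partial_t\theta&=\cN_1(U),\\
\partial_t^2\theta-\Delta\theta+2\mu\partial_tu&=\cN_2(U),
\end{aligned}\right.
\end{equation}
where
\[
\cN_1=Q_0(\theta,\theta)-Q_0(u,u)-\big(F(a^2e^{2u})-\mu^2-M^2u\big),\qquad \cN_2=-2Q_0(u,\theta).
\]
The dispersion relation is $(\omega^2-\rho^2)(\omega^2-\rho^2-M^2)=4\mu^2\omega^2$. Its nonnegative roots are the sound branch $\omega_\s$ and the gapped branch $\omega_\g$:
\[
\omega_\s^2=\rho^2+\tfrac{m^2}2-\big(\tfrac{m^4}4+4\mu^2\rho^2\big)^{\frac12},\qquad
\omega_\g^2=\rho^2+\tfrac{m^2}2+\big(\tfrac{m^4}4+4\mu^2\rho^2\big)^{\frac12}.
\]
Since $\omega_\s\omega_\g=\rho(\rho^2+M^2)^{1/2}$, they extend to real-analytic semialgebraic functions on $\R$, with $\omega_\s$ odd and $\omega_\g$ even. One has $\omega_\g(0)=m$ and
\[
\omega_\s(\rho)=c\rho+\frac{8\mu^4}{cm^6}\rho^3+O(\rho^5).
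\]
At infinity $\omega_\s$ and $\omega_\g$ have the convergent expansions $\rho\mp\mu+\frac{M^2+2\mu^2}{4\rho}+\cdots$.

\begin{lemma}\label{disp}
(i) For $\rho>0$ one has $\omega_\s<\rho<\omega_\g$, $\ 0<\omega_\g'<\omega_\s'$, and
\[
\omega_\s''\approx\rho\jp\rho^{-4},\qquad\omega_\g''\approx\jp\rho^{-3},\qquad 1-\omega_\s'\approx1-\omega_\g'\approx\jp\rho^{-2}.
\]
(ii) If $k_\s>0$ and $\omega_\s'(k_\s)=\omega_\g'(k_\g)$, then $k_\g>k_\s$ and, for both signs,
\begin{equation}\label{between}
\omega_\s(k_\g\pm k_\s)<\omega_\g(k_\g)\pm\omega_\s(k_\s)<\omega_\g(k_\g\pm k_\s).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\omega^2-\rho^2$. Then $z<0$ on the sound branch, $z\ge m^2$ on the gapped branch, and
\[
4\mu^2\omega^2=z(z-M^2),\qquad4\mu^2\rho^2=z(z-m^2).
\]
Set $\Sigma=m^2+M^2$ and $\Pi=m^2M^2$. Differentiating, we find $\omega'=\frac{\rho(2z-M^2)}{\omega(2z-m^2)}$ and
\begin{equation}\label{zform}
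1-\omega'^2=\frac{4\mu^2(\Sigma z-\Pi)}{(z-M^2)(2z-m^2)^2},\qquad
\omega''=\frac{4\mu^2z(2\Sigma z-3\Pi)}{\omega(z-M^2)(2z-m^2)^3}.
\end{equation}
Both quantities are positive on both branches. Moreover
\[
(\omega_\g-\omega_\s)^2=4\mu^2+\big((\rho^2+M^2)^{1/2}-\rho\big)^2
\]
has a negative derivative. Together with the expansions at $0$ and at infinity, this gives (i), and also $k_\g>k_\s$.

Let $v$ be the common speed in (ii). The lower bounds in \eqref{between} follow from $\omega_\s'<1$ and $\omega_\s<\rho<\omega_\g$. By convexity,
\[
\omega_\g(k_\g+k_\s)>\omega_\g(k_\g)+vk_\s>\omega_\g(k_\g)+\omega_\s(k_\s).
\]
For the last inequality we use the variable $w=\Pi/(\Sigma z-\Pi)$. It lies in $(-1,0)$ on the sound branch and in $(0,M^2/m^2]$ on the gapped branch. Formulas \eqref{zform} become
\[
1-\omega'^2=\frac{\mu^2\Sigma^3w^2}{m^2(m^2-M^2w)(M^2-2\mu^2w)^2},\qquad
\Sigma\,\omega''^2=(1-\omega'^2)^3(4-3w^2+w^3).
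\]
The denominator in the first formula is larger than $m^4M^4$ on the sound branch and smaller on the gapped one. At equal speeds we thus have $0<w_\g<-w_\s$, and the second formula gives $\omega_\g''(k_\g)>\omega_\s''(k_\s)$. Hence $k_\g-k_\s$ is a strictly decreasing function of $v$. It follows that $\omega_\g'(\rho+k_\g-k_\s)<\omega_\s'(\rho)$ for $0<\rho<k_\s$. Integrating in $\rho$ yields $\omega_\g(k_\g)-\omega_\g(k_\g-k_\s)<\omega_\s(k_\s)$.
\end{proof}

\section{The homogeneous plane wave}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $0<\gamma\le\frac1{100}$. There exist $N\in\mathbb N$ and $\e_0>0$ with the following property. If
\[
\e:=\|\jp x^N(\phi_0-a)\|_{H^{N+1}}+\|\jp x^N(\phi_1-i\mu a)\|_{H^N}\le\e_0,
\]
then \eqref{KG} has a unique solution with $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)$ and
\[
\phi-ae^{i\mu t}\in C([0,\infty);H^{N+1})\cap C^1([0,\infty);H^N).
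\]
It has the form \eqref{polar} and, for $t,T\ge1$ and $2\le p\le4$,
\begin{gather}
\|\phi(t)-ae^{i\mu t}\|_\infty\lesssim\e t^{-\frac23},\qquad
\|U(t)\|_p\lesssim\e t^{-1+\frac2p},\qquad\|U(t)\|_\infty\lesssim\e t^{-1+\gamma},\label{main1}\\
\Big(\frac1T\int_T^{2T}\|U(t)\|_\infty^2\,dt\Big)^{\frac12}\lesssim\frac\e T.\label{main2}
\end{gather}
Moreover, the linearization of \eqref{sys} has a solution whose vector $U_+$ belongs to $C(\R;L^2)$ and satisfies, for $t\ge1$,
\begin{equation}\label{main3}
\|U(t)-U_+(t)\|_2\lesssim\e^2t^{-\frac17}.
\end{equation}
\end{theorem}

\begin{remark}
The rate in \eqref{main2} cannot be improved. The conserved quantity
\[
\int_{\R^2}\Big(e^{2u}\big(|\nabla_{t,x}u|^2+|\nabla_{t,x}\theta|^2\big)+\int_1^{e^{2u}}\big(F(a^2r)-\mu^2\big)\,dr\Big)dx
\]
is comparable to $\|U\|_2^2$, and a compactly supported perturbation stays in a disc of radius $O(t)$.
\end{remark}

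We first diagonalize \eqref{sys}, using the conservation of charge to make the source of the sound mode vanish at zero frequency. We then show that a uniform bound on the profiles in a suitable norm $Z$ implies \eqref{main2}. In turn, \eqref{main2} implies that high Sobolev norms, rotation derivatives and one radial derivative of the profiles grow at most like $t^\delta$, while the profiles converge in $L^2$ at a fixed rate. Interpolation gives back the $Z$ norm, except at low frequencies, where each branch needs an argument of its own.

\subsection{Energy and charge}
The density $\mathsf e=|\nabla_{t,x}u|^2+M^2u^2+|\nabla_{t,x}\theta|^2\approx|U|^2$ satisfies
\begin{equation}\label{energy}
\partial_t\mathsf e=2\operatorname{div}(\partial_tu\nabla u+\partial_t\theta\nabla\theta)+2\cN_1\partial_tu+2\cN_2\partial_t\theta.
\end{equation}
The second equation of \eqref{sys} is the conservation law $\partial_t(e^{2u}(\mu+\partial_t\theta))=\operatorname{div}(e^{2u}\nabla\theta)$. Set
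\[
\mathsf n=\partial_t\theta+2\mu u,\qquad G=e^{2u}(\mu+\partial_t\theta)-\mu-\mathsf n,\qquad\mathbf J=(e^{2u}-1)\nabla\theta.
\]
Then $G$ and $\mathbf J$ are smooth functions of $U$ which vanish to second order, and
\begin{equation}\label{charge}
\partial_t\mathsf n-\Delta\theta=\cN_2=\operatorname{div}\mathbf J-\partial_tG.
\end{equation}

\subsection{Linear estimates}
\subsubsection{Diagonalization}
For the linearized system, $\partial_t^2(\mathsf n,u)^T=-\mathbb A(D)(\mathsf n,u)^T$ with
\[
\mathbb A=\begin{pmatrix}\rho^2&-2\mu\rho^2\\-2\mu&\rho^2+m^2\end{pmatrix}.
\]
Let $\ell=2\mu/(\omega_\g^2-\rho^2)$, which is a smooth symbol of order $-1$ on $\R^2$. Then $(1,\ell\rho^2)$ and $(-\ell,1)$ are left eigenvectors of $\mathbb A$, with eigenvalues $\omega_\s^2$ and $\omega_\g^2$. We define
\begin{align*}
v_\s&=\mathsf n+\ell|D|^2u+\chi_0G+i|D|^2\omega_\s^{-1}(\theta-\ell\partial_tu),\\
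v_\g&=\omega_\g(u-\ell\mathsf n)-i(\partial_tu+\ell|D|^2\theta).
\end{align*}
Apart from $\chi_0G$, these are sums of multipliers of $\mathcal M$ applied to components of $U$. By \eqref{sys} and \eqref{charge},
\begin{align*}
(\partial_t-i\omega_\s)v_\s&=\chi_0(\operatorname{div}\mathbf J-i\omega_\s G)+(1-\chi_0)\cN_2-i\ell|D|^2\omega_\s^{-1}\cN_1,\\
(\partial_t-i\omega_\g)v_\g&=-\ell\omega_\g\cN_2-i\cN_1.
\end{align*}
Set $\sigma_\s=\rho/(1+\rho)$ and $\sigma_\g=1$. The \emph{profiles} $f_j=e^{-it\omega_j}\widehat v_j$, $j\in\{\s,\g\}$, therefore satisfy
\begin{equation}\label{prof}
\partial_tf_j=e^{-it\omega_j}\sigma_j\sum_l\fa_{jl}\,\widehat{\cN_l(U)},
\end{equation}
where the $\cN_l$ are finitely many smooth functions which vanish to second order.

The inverse transformation is
\begin{equation}\label{inv}
\begin{aligned}
(1+\ell^2|D|^2)\mathsf n&=\operatorname{Re}v_\s-\chi_0G-\ell|D|^2\omega_\g^{-1}\operatorname{Re}v_\g,\\
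(1+\ell^2|D|^2)u&=\ell(\operatorname{Re}v_\s-\chi_0G)+\omega_\g^{-1}\operatorname{Re}v_\g,\\
(1+\ell^2|D|^2)\partial_tu&=-\ell\omega_\s\operatorname{Im}v_\s-\operatorname{Im}v_\g,\\
\theta&=\ell\partial_tu+\omega_\s|D|^{-2}\operatorname{Im}v_\s.
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{UV}
U=V+\mathcal K*G(U),\qquad\widehat{\mathcal K}\in C_c^\infty(\R^2)\cap\mathcal M,
\end{equation}
where each component of $V$ is a finite sum of terms $\fa(D)v_j$ and $\fa(D)\bar v_j$. We put
\[
S_j^\pm(t)h=\mathcal F^{-1}(e^{\pm it\omega_j}h),\qquad f_j^+=f_j,\qquad f_j^-(\xi)=\overline{f_j(-\xi)},
\]
so that $v_j=S_j^+f_j^+$ and $\bar v_j=S_j^-f_j^-$.

\subsubsection{Dispersive estimates}
Let $\beta=1-\gamma$, and let $K$ be an integer which will be fixed in Section \ref{multi}. For a function $h$ of $\xi$ we set $h_\lambda(\rho,\alpha)=\chi(\rho)h(\lambda\rho\vartheta)$ and
\[
Z_\lambda(h)=\|\jp{D_\rho}^\beta\jp{D_\alpha}^3h_\lambda\|_{L^2(\R\times\mathbb T)},\qquad
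\|h\|_Z=\sup_\lambda\jp\lambda^{K+3}Z_\lambda(h).
\]
Since $\beta>\frac12$,
\begin{equation}\label{sup}
|h|+|\Omega h|\lesssim\jp\rho^{-K-3}\|h\|_Z.
\end{equation}
Multiplication by an element of $\mathcal M$ is bounded on $Z$. So is multiplication by $\chi_0(\rho/\nu)$, uniformly in $\nu>0$, and by $e^{in\alpha}$, with norm $O(\jp n^3)$. Decay will be measured by
\[
\|\psi\|_\cD=\sum_{n\in\mathbb Z}\jp n^{-5}\|\mathcal R^n\jp D^K\psi\|_\infty.
\]

\begin{proposition}\label{decay}
Let $t\ge1$, $\|h\|_Z\le1$ and $\psi=S^\pm_j(t)h$. Then $\psi=\psi'+\psi''$ with
\[
\|\psi'\|_\cD\lesssim t^{-1},\qquad\|\psi''\|_\cD\lesssim t^{-\beta},\qquad\|\psi''\|_2\lesssim t^{-\frac12}.
\]
Furthermore $\|\psi\|_4\lesssim t^{-1/2}$ and $\|\sigma_j^{-1}\psi\|_\cD\lesssim t^{-2/3}$.
\end{proposition}

By conjugation it suffices to treat the sign $+$, here and in Proposition \ref{avg}. We drop the index $j$. For $T\ge1$ let
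\[
P=T\lambda\omega'(\lambda),\qquad Q=T\lambda^2\omega''(\lambda),\qquad\Lambda_\lambda=[\omega'(\lambda/8),\omega'(8\lambda)].
\]
By Lemma \ref{disp}, the pair $(P,Q)$ is comparable to $(T\lambda,T/\lambda)$ if $\lambda\ge1$. If $\lambda\le1$, it is comparable to $(T\lambda,T\lambda^3)$ on the sound branch and to $(T\lambda^2,T\lambda^2)$ on the gapped branch. In all cases
\begin{equation}\label{PQ}
Q\lesssim P,\qquad\lambda^2(PQ)^{-\frac12}\approx\jp\lambda^2T^{-1},\qquad\lambda^2P^{-1}\lesssim\jp\lambda T^{-1}.
\end{equation}
The intervals $\Lambda_\lambda$ have bounded overlap.

The proposition rests on the next lemma. Its first estimate is obtained by integrating in the angle and applying van der Corput's lemma in the radius, as in \cite{GPW} and, for a phase with a linear and a cubic term, \cite{LPS}. Its last estimate combines Kato's smoothing effect \cite{K,KPV} with angular regularity; compare \cite{T}.

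\begin{lemma}\label{dyadic}
Let $g(\rho,\alpha)$ be supported in $\frac12\le\rho\le2$, with $\|\jp{D_\rho}^\beta\jp{D_\alpha}^3g\|_{L^2}\le1$. Given $T$ and $\lambda$, there is a linear decomposition $g=g'+g''$, which commutes with multiplication by $e^{i\alpha}$ and has $g''=0$ if $P\le1$, such that for $t\in[T,2T]$ the waves $\psi'=S^+(t)[g'(\cdot/\lambda)]$ and $\psi''=S^+(t)[g''(\cdot/\lambda)]$ satisfy
\begin{gather}
|\psi'(t,x)|\lesssim\frac{\jp\lambda^2}T\begin{cases}Q^{1/2}&\text{if }Q\le1,\\ \mathbf 1_{\Lambda_\lambda}(|x|/t)+Q^{-1/4}&\text{if }Q>1,\end{cases}\label{d1}\\
\|\psi''(t)\|_2\lesssim\lambda P^{-\beta},\qquad\|\psi''(t)\|_\infty\lesssim\lambda^2P^{-\beta}.\label{d2}
\end{gather}
If $I$ is an interval with $|I|\approx TP^{-9/10}$, then
\begin{equation}\label{d3}
\|\psi''\|_{L^2(I;L^\infty)}\lesssim|I|^{\frac12}\lambda^2P^{-1-\frac1{150}}.
\end{equation}
\end{lemma}

\begin{proof}
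If $P\le1$, the bound $|\psi'|\lesssim\lambda^2\le\lambda^2P^{-1/2}$ and \eqref{PQ} give \eqref{d1}. Let $P>1$. Write $g=\widetilde\chi(\rho)\int e^{i\zeta\rho}g_\zeta(\alpha)\,d\zeta$, where $\widetilde\chi\in C_c^\infty(\frac14,4)$ equals $1$ on $[\frac12,2]$. Let $g'$ be the part $|\zeta|\le c_0P$ of this integral, with $c_0$ a small constant. Then
\begin{equation}\label{tail}
\|g''\|_{L^2_\rho H^3_\alpha}\lesssim P^{-\beta},\qquad\int_{|\zeta|\ge r}\|g_\zeta\|_{H^3}\,d\zeta\lesssim\jp r^{-\frac14}\quad(r\ge0),
\end{equation}
and \eqref{d2} follows. We will use stationary phase on the circle in the following form: for $z\gtrsim1$,
\begin{equation}\label{circle}
\int_{\mathbb T}e^{iz\cos(\alpha-\alpha_0)}p(\alpha)\,d\alpha=\sum_\pm e^{\pm iz}p_\pm(z),\qquad|p_\pm|+z|p_\pm'|\lesssim z^{-\frac12}\|p\|_{H^3}.
\end{equation}

We have $\psi'=\lambda^2\int_{|\zeta|\le c_0P}\mathsf I_\zeta\,d\zeta$, where
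\[
\mathsf I_\zeta=\iint e^{i(t\omega(\lambda\rho)+\zeta\rho+\lambda\rho\,x\cdot\vartheta)}\,\widetilde\chi(\rho)g_\zeta(\alpha)\,\rho\,d\rho\,d\alpha.
\]
On the support of $\widetilde\chi$, the function $t\omega(\lambda\rho)$ has first derivative $\approx P$, second derivative $\approx Q$ and higher derivatives $O(Q)$. If $\lambda|x|\le c_0P$, two integrations by parts in $\rho$ give $|\psi'|\lesssim\lambda^2P^{-2}$, which suffices.

If $\lambda|x|>c_0P$, formula \eqref{circle} leaves two integrals in $\rho$. Their phases are $t\omega(\lambda\rho)+\zeta\rho\pm\lambda|x|\rho$, and their amplitudes are $O(P^{-1/2}\|g_\zeta\|_{H^3})$ in $C^1$. Van der Corput's lemma gives
\[
|\mathsf I_\zeta|\lesssim P^{-\frac12}\jp Q^{-\frac12}\|g_\zeta\|_{H^3}.
\]
If in addition $Q>1$, $|\zeta|\le c_0Q$ and $|x|/t\notin\Lambda_\lambda$, the derivatives of the phases are monotone and of modulus $\gtrsim Q$. We may then replace $Q^{-1/2}$ by $Q^{-1}$. Now \eqref{PQ} and \eqref{tail} give \eqref{d1}.

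To prove \eqref{d3}, let $R=P^{1/30}$. For $\lambda|x|\ge R$, \eqref{circle} gives $|\psi''|\lesssim\lambda^2P^{-\beta-1/60}$. For fixed $x$, the change of variable $\rho\mapsto\omega(\lambda\rho)$ and Plancherel's theorem in $t$, applied for each $\alpha$, give
\[
\|\psi''(\cdot,x)\|_{L^2(\R)}\lesssim\lambda^2(T/P)^{\frac12}P^{-\beta}.
\]
The same holds for $\lambda^{-l}\nabla^l\psi''$. We integrate the squares of these bounds over the disc $\lambda|x|\le2R$, in the variable $\lambda x$, and use the Sobolev embedding. This yields
\[
\|\psi''\|_{L^2(\R;L^\infty(\lambda|x|\le R))}\lesssim R\lambda^2(T/P)^{\frac12}P^{-\beta}\approx|I|^{\frac12}\lambda^2P^{-\beta-\frac1{60}}.
\]
It remains to note that $\beta+\frac1{60}\ge1+\frac1{150}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Apply Lemma \ref{dyadic}, with $T=t$, to the dyadic pieces of $e^{in\alpha}\jp\rho^Kh$. Their norms are $O(\jp n^3\jp\lambda^{-3})$. For $\lambda\le1$ the numbers $Q$ grow geometrically with $\lambda$. Since the $\Lambda_\lambda$ have bounded overlap, the bounds \eqref{d1} add up to $O(t^{-1})$ at each point $x$. The bounds \eqref{d2}, summed over $P>1$, add up to $O(t^{-1/2})$ and $O(t^{-\beta})$. This gives the decomposition, and the $L^4$ bound follows by interpolation. The last estimate is clear if $j=\g$. If $j=\s$ it follows from
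\[
\sum_{\lambda\le1}\lambda^{-1}\Big(t^{-1}\min(1,t\lambda^3)^{\frac12}+\lambda^{2-\beta}t^{-\beta}\Big)\lesssim t^{-\frac23}.\qedhere
\]
\end{proof}

\subsubsection{The time-averaged estimate}
We now remove the loss $t^\gamma$, in time average, for profiles which depend on time.

\begin{proposition}\label{avg}
Let $T\ge1$ and $I=[T,T']\subset[T,2T]$. If $\partial_th=e^{\mp it\omega_j}\fa\,\widehat\cN$ on $I$, then
\[
\|S_j^\pm(t)h(t)\|_{L^2(I;\cD)}\lesssim T^{-\frac12}\sup_I\|h\|_Z+T^{\frac12}\|\cN\|_{L^1(I;W^{K,\infty})}.
\]
The same holds if the source is a finite sum of such terms.
\end{proposition}

\begin{proof}
For each $\lambda$ with $P>1$, divide $[T,2T]$ into equal intervals of length $\tau_\lambda\approx TP^{-9/10}$, and let $t_\lambda$ be the left endpoint of the one containing $t$. If $P\le1$ let $t_\lambda=t$. In the $\lambda$-th dyadic piece write $h(t)=h(t_\lambda)+(h(t)-h(t_\lambda))$.

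We apply Lemma \ref{dyadic} to the first term, as in the preceding proof. The parts $\psi'$ again add up to $O(T^{-1}\sup\|h\|_Z)$ in $\cD$. For the parts $\psi''$ we sum the squares of \eqref{d3} over the subintervals. By \eqref{PQ}, their total contribution to the norm of $L^2(I;\cD)$ is
\[
\lesssim T^{-\frac12}\sum_{P>1}P^{-\frac1{150}}\,\sup_I\|h\|_Z.
\]

For the second term we use the equation. If $0\le t-t'\le\tau_\lambda$, the multiplier $e^{i(t-t')\omega}e^{in\alpha}\fa\,\chi(\rho/\lambda)$, rescaled to the unit annulus, has $H^2$ norm $O(\jp n^2P^{1/5})$. This bounds the $L^1$ norm of its kernel. By Young's inequality in time, the contribution is
\[
\lesssim\sum_{P>1}P^{\frac15}\tau_\lambda^{\frac12}\|\cN\|_{L^1(I;W^{K,\infty})}\approx T^{\frac12}\sum_{P>1}P^{-\frac14}\|\cN\|_{L^1(I;W^{K,\infty})}.
\]
Both sums are bounded, since $P$ grows geometrically with $\lambda$.
\end{proof}

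\subsection{Multilinear estimates}\label{multi}
\subsubsection{Resonances}
An \emph{interaction} consists of an output branch $j_0$, two input branches $j_1,j_2$ and two signs $\iota_1,\iota_2$. We call it \emph{conjugate} if $j_1=j_2$ and $\iota_1=-\iota_2$. For frequencies $\xi_i=\rho_i\vartheta_i$ we abbreviate $\omega_i=\omega_{j_i}(\rho_i)$, $\omega_i'=\omega_{j_i}'(\rho_i)$ and $\sigma_i=\sigma_{j_i}(\rho_i)$. For $i=1,2$ we put $r_i=\iota_i\rho_i$ and $e_i=\iota_i\vartheta_i$, so that $\xi_i=r_ie_i$. Let
\[
\Phi=\iota_1\omega_1+\iota_2\omega_2-\omega_0,\qquad W=\omega_1'e_1-\omega_2'e_2,\qquad\Psi=\omega_1'\,\vartheta_0\cdot e_1-\omega_0'.
\]
When $\xi_0=\xi_1+\xi_2$, the vector $W$ is $\nabla_{\xi_1}\Phi$ at fixed $\xi_0$, and $\Psi$ is $\partial_{\rho_0}\Phi$ at fixed $\xi_2$ and $\vartheta_0$.

We use the variables $y_i=(1+\rho_i)\vartheta_i\in\mathbb E:=\{|y|\ge1\}$, in which $\rho_i$ and $\vartheta_i$ are smooth up to $\rho_i=0$. Let $\Gamma\subset\mathbb E^3$ be the set where $\xi_0=\xi_1+\xi_2$. Let $\cS$ be the algebra of restrictions to $\Gamma$ of the functions $b\in C^\infty(\mathbb E^3)$ such that
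\[
|\nabla^nb|\le C_n\min(|y_1|,|y_2|)^{C_n}\qquad\text{for all }n\ge0.
\]
It is enough that $b$ be defined and satisfy these bounds where $|\xi_0-\xi_1-\xi_2|$ is less than a fixed constant. The algebra $\cS$ contains $\Psi$ and all products $\fa_0(\xi_0)\fa_1(\xi_1)\fa_2(\xi_2)$. We set
\[
\cI=\{A\cdot W+B\Phi:\ A\in\cS\times\cS,\ B\in\cS\}.
\]
Identities between symbols are understood at the points of $\Gamma$ where $\rho_0\rho_1\rho_2\ne0$.

\begin{proposition}\label{division}
For every interaction:

(i) $\sigma_0\sigma_1^2\sigma_2^2\in\cI$.

(ii) $\sigma_0\Psi=A\cdot W+(\sigma_1^{-1}B_1+\sigma_2^{-1}B_2)\Phi$, with $A\in\cS\times\cS$ and $B_1,B_2\in\cS$.

(iii) If $j_0=\g$, then $\chi_0(\rho_0/r)\in\cI$ for some $r>0$.
\end{proposition}

\begin{proof}
\emph{The zero set.} Suppose that $\Phi=0$ and $W=0$ at a point of $\Gamma$. Then $\omega_1'=\omega_2'$. Either $e_1=e_2$, or both speeds vanish and $\rho_1=\rho_2=0$. In both cases $\rho_0=|r_1+r_2|$.

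If $j_1=j_2$, then $\rho_1=\rho_2=:\rho$. For opposite signs, $\rho_0=0$, and $\Phi=0$ forces $j_0=\s$. For equal signs, $\rho_0=2\rho$. By Lemma \ref{disp},
\[
2\omega_\s(\rho)<\omega_\s(2\rho)<\omega_\g(2\rho)<2\omega_\g(\rho)\qquad(\rho>0),
\]
because $\omega_\s/\rho$ increases and $\omega_\g/\rho$ decreases. So $\rho=0$, and all three branches are $\s$. If $j_1\ne j_2$, then \eqref{between} shows that the sound input has frequency zero. Let $k_*>0$ be defined by $\omega_\g'(k_*)=c$. Up to exchanging the inputs, we are left with three cases:
\begin{enumerate}
\item[(a)] $j_0=j_1=j_2=\s$ and $\rho_0=\rho_1=\rho_2=0$;
\item[(b)] the interaction is conjugate, $j_0=\s$ and $\rho_0=0$;
\item[(c)] $j_0=j_1=\g$, $\iota_1=+$, $j_2=\s$, $\rho_2=0$ and $\rho_0=\rho_1=k_*$.
\end{enumerate}
Exchanging the inputs changes $\Psi$ by $\vartheta_0\cdot W$, which does not affect (ii). We now prove (i) and (ii) near each of these sets.

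\emph{Case (a).} Write $\omega=\omega_\s$. Near a point where $e_1\ne e_2$ we have $W\ne0$, and there is nothing to prove. Near a point where $e_1=e_2$, the function
\[
q=\frac{\vartheta_0\cdot(e_1+e_2)}{1+e_1\cdot e_2}
\]
is smooth, and on $\Gamma$
\begin{equation}\label{q}
r_1+r_2=q\rho_0,\qquad r_1(e_1-e_2)=\rho_0(\vartheta_0-qe_2).
\end{equation}
If $\varpi$ is odd and analytic, then $\varpi(r_1)+\varpi(r_2)-\varpi(r_1+r_2)$ is divisible by $r_1r_2(r_1+r_2)$. Therefore
\begin{equation}\label{odd}
\varpi(r_1)+\varpi(r_2)-\varpi(\rho_0)=(q-1)\rho_0\,h_\varpi+q\rho_0r_1r_2\,k_\varpi,
\end{equation}
where $h_\varpi$ and $k_\varpi$ are smooth, and equal $\varpi'(0)$ and $-\varpi'''(0)/2$ at our point. For $\varpi=\omega$ the left side is $\Phi$, and these two numbers are nonzero.

If $q\ne1$ at our point, $\Phi$ is the product of $\rho_0$ by a nonvanishing smooth function. Then $\rho_0\in\cI$ locally, which gives (i) and (ii). Suppose that $q=1$ at our point. We have
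\[
(q^2-1)\rho_0^2=2r_1r_2(1-e_1\cdot e_2),\qquad(e_1-e_2)\cdot W=(\omega_1'+\omega_2')(1-e_1\cdot e_2).
\]
With \eqref{q}, this gives
\[
(q-1)\rho_0=\frac{2r_2(\vartheta_0-qe_2)\cdot W}{(q+1)(\omega_1'+\omega_2')}.
\]
Thus $(q-1)\rho_0\in\cI$ locally. By \eqref{odd} with $\varpi=\omega$, also $\rho_0r_1r_2\in\cI$, which is (i). Next, with $\varpi(r)=r\omega'(r)$,
\[
\rho_0\Psi=\xi_2\cdot W+\varpi(r_1)+\varpi(r_2)-\varpi(\rho_0),
\]
and \eqref{odd} gives (ii). By compactness, (i) and (ii) hold on $\Gamma\cap\{\max\rho_i<4r\}$ if $r$ is small.

\emph{Case (b).} Consider the region $\rho_0<r$, with the further restriction $\rho_2>2r$ if $j_2=\s$. Here
\[
W=\iota_1H\xi_0,\qquad H=\int_0^1\nabla^2\omega_{j_2}(-\xi_2+\varsigma\xi_0)\,d\varsigma.
\]
The eigenvalues of $\nabla^2\omega$ are $\omega''$ and $\omega'/\rho$. So $H\gtrsim\jp{\rho_2}^{-3}\mathrm{Id}$, and the derivatives of $H$ are bounded. Since $|y_1|\approx|y_2|$, the formula $\rho_0=\iota_1\vartheta_0\cdot H^{-1}W$ shows that $\rho_0\in\cI$ in this region. This gives (i) and (ii). The rest of $\Gamma\cap\{\rho_0<r\}$ is covered by case (a).

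\emph{Case (c).} Here $\Phi=\omega_\g(\xi_1)+\omega_\s(r_2)-\omega_\g(\xi_1+r_2e_2)$. Taylor's formula gives
\[
\Phi+r_2e_2\cdot W=r_2^2h,\qquad h=-\tfrac12\nabla^2\omega_\g(\xi_1)(e_2,e_2)+O(r_2).
\]
The function $h$ is smooth and does not vanish for $\rho_2<r$, $|\rho_1-k_*|<r$, if $r$ is small. This gives (i). Since $\Psi=\vartheta_0\cdot(\nabla\omega_\g(\xi_1)-\nabla\omega_\g(\xi_1+r_2e_2))$ is a smooth multiple of $r_2=h^{-1}(e_2\cdot W+\Phi/r_2)$, it also gives (ii).

\emph{Away from the zero set.} We patch these identities by cutoffs in $\rho_0,\rho_1,\rho_2$ with bounded derivatives. What remains is supported in a closed semialgebraic subset of $\mathbb E^3$ on which
\[
\mathbf F=(\Phi,W,\xi_0-\xi_1-\xi_2)
\]
does not vanish. We claim that $|\mathbf F|\gtrsim\min(|y_1|,|y_2|)^{-C}$ on this set. We may assume that $|\xi_0-\xi_1-\xi_2|\le1$. If one of $|y_1|,|y_2|$ is larger than a big constant times the other, then $|W|\ge|\omega_1'-\omega_2'|\gtrsim\min(|y_1|,|y_2|)^{-2}$ by Lemma \ref{disp}. Otherwise all the $|y_i|$ are $O(\min(|y_1|,|y_2|))$, and the claim follows from (TS).

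The derivatives of $\mathbf F$ of positive order are bounded. Hence $\mathbf F/|\mathbf F|^2$ satisfies the bounds defining $\cS$, and we conclude by writing $1=(W\cdot W+\Phi^2)/|\mathbf F|^2$ on $\Gamma$. The same argument proves (iii), since $k_*>0$.
\end{proof}

\subsubsection{Bilinear estimates}
For a given interaction, write $S_i=S_{j_i}^{\iota_i}(t)$ and
\[
\cB_t[b](g_1,g_2)(\xi_0)=\int_{\R^2}e^{it\Phi}\,b\,g_1(\xi_1)g_2(\xi_0-\xi_1)\,d\xi_1.
\]
Let $\cN_l^{(2)}$ be the quadratic part of $\cN_l$, and let $\mathcal C_l=\cN_l(U)-\cN_l^{(2)}(V)$. Then \eqref{prof} reads
\begin{equation}\label{duh}
\partial_tf_{j_0}=\sum\cB_t[\sigma_0\fm](f_{j_1}^{\iota_1},f_{j_2}^{\iota_2})+e^{-it\omega_0}\sigma_0\sum_l\fa_{j_0l}\,\widehat{\mathcal C_l}.
\end{equation}
The first sum is finite, and each $\fm$ is a product $\fa_0(\xi_0)\fa_1(\xi_1)\fa_2(\xi_2)$.

We denote by $\dot g$ any of the functions $g$, $\rho^{-1}g$, $\rho^{-1}\Omega g$, $\partial_\rho g$. By \eqref{sup}, for $0<\nu\le1$,
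\begin{equation}\label{dot}
\|\mathbf 1_{\rho\ge\nu}\dot g\|_2+\nu^{-1}\|\mathbf 1_{\rho\le\nu}\dot g\|_1\lesssim\|\partial_\rho g\|_2+\log(2/\nu)\|g\|_Z.
\end{equation}
A derivative of $y_i$ with respect to $\xi_i$ produces at worst a factor $\rho_i^{-1}$, and a radial derivative produces none. Integration by parts and differentiation therefore give
\begin{align}
t\,\cB_t[A\cdot W](g_1,g_2)&=\sum\cB_t[b'](\dot g_1,g_2)+\sum\cB_t[b'](g_1,\dot g_2),\label{F1}\\
\partial_\rho\cB_t[b](g_1,g_2)&=it\,\cB_t[\Psi b](g_1,g_2)+\sum\cB_t[b'](\dot g_1,g_2),\label{F2}\\
i\,\cB_t[\Phi b](g_1,g_2)&=\partial_t\big(\cB_t[b](g_1,g_2)\big)-\cB_t[b](\partial_tg_1,g_2)-\cB_t[b](g_1,\partial_tg_2),\label{F3}
\end{align}
where the sums are finite and the symbols $b'$ belong to $\cS$.

\begin{lemma}\label{bil}
Let $b\in\cS$. If $K$ is large enough then, for $t\ge1$,
\begin{align}
\|\cB_t[b](g_1,g_2)\|_2&\lesssim\min\big(\|g_1\|_2\|S_2g_2\|_\cD,\ \|g_1\|_1\|g_2\|_Z,\ t^{-1}\|g_1\|_Z\|g_2\|_Z\big),\label{B1}\\
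\|\cB_t[b](\sigma_1^{-1}g_1,g_2)\|_2&\lesssim t^{-1}\big(\|\sigma_1^{-1}g_1\|_2+\|g_1\|_Z\big)\|g_2\|_Z.\label{B2}
\end{align}
The same estimates hold with the inputs exchanged.
\end{lemma}

\begin{proof}
For $K$ large, $b\jp{\xi_2}^{-K}$ has an extension to $\R^6$, obtained by reflection in the variables $\rho_i$, whose derivatives of order at most $12$ are $O(\jp{y_2}^{-3})$. Cut it by a smooth partition of unity into pieces supported near the points $(n_0,n_1,n_2)\in(\mathbb Z^2)^3$. Only the pieces with $|n_0-n_1-n_2|\lesssim1$ meet $\Gamma$. Each piece equals
\[
\int_{\R^6}p(z)e^{i(z_0\cdot y_0+z_1\cdot y_1+z_2\cdot y_2)}\,dz,\qquad|p(z)|\lesssim\jp{n_2}^{-3}\jp z^{-12}.
\]
The multipliers $e^{iz_0\cdot y_0}$ and $e^{iz_1\cdot y_1}$ are unitary on $L^2$. The third one is a translation composed with $e^{iz_2\cdot\vartheta_2}$, whose $n$-th Fourier coefficient in $\alpha$ is $O(\jp{z_2}^5\jp n^{-5})$. By H\"older's inequality, the contribution of the piece has $L^2$ norm
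\[
\lesssim\jp{n_2}^{-3}\|g_1\|_{L^2(|\xi-n_1|\le C)}\|S_2g_2\|_\cD,
\]
and it is supported in $|\xi_0-n_1-n_2|\le C$. Summing in $n_1$ by orthogonality, and then in $n_2$, gives the first bound in \eqref{B1}. The second follows from Young's inequality and \eqref{sup}.

For \eqref{B2}, write $S_2g_2=\psi'+\psi''$ as in Proposition \ref{decay}. The first bound in \eqref{B1} and its symmetric version estimate the left side by
\[
\|\sigma_1^{-1}g_1\|_2\|\psi'\|_\cD+\|\sigma_1^{-1}S_1g_1\|_\cD\|\psi''\|_2,
\]
and \eqref{B2} follows. Applying \eqref{B2} to $\sigma_1g_1$ gives the third bound in \eqref{B1}.
\end{proof}

Lemma \ref{bil} will be applied to finitely many symbols. They are built from the $\fm$, from the coefficients in Proposition \ref{division} and from the symbol in \eqref{bdef} below, by means of \eqref{F1} and \eqref{F2}. They do not depend on $K$. We fix $K$ so that the lemma holds for all of them.

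\begin{proposition}\label{integrals}
Let $T\ge1$, let $I\subset[T,2T]$ be an interval and let $X,L\ge1$. Assume that on $I$, for $i=1,2$,
\begin{gather*}
\|g_i\|_Z+T\|\sigma_i^{-1}\partial_tg_i\|_2+T^{\frac12}\|S_ig_i\|_{L^2(I;\cD)}\lesssim1,\\
\|\partial_\rho g_i\|_2\lesssim X,\qquad T\|S_i\partial_tg_i\|_{L^1(I;\cD)}\lesssim L.
\end{gather*}
Let $T^{-1}\le\lambda\le1$, $Y=\lambda T$ and $\mathcal O_\lambda=\{\xi_0:\sigma_0\le2\lambda\}$. Then the integrals
\[
\cJ_0=\int_I\cB_t[\sigma_0\fm](g_1,g_2)\,dt,\qquad\cJ_1=\int_It\,\cB_t[\sigma_0\Psi\fm](g_1,g_2)\,dt
\]
satisfy
\[
\|\cJ_0\|_{L^2(\mathcal O_\lambda)}\lesssim\lambda Y^{-\frac16}X,\qquad\|\cJ_1\|_{L^2(\mathcal O_\lambda)}\lesssim X+L\log(2Y).
\]
\end{proposition}

Note that $\mathcal O_1=\R^2$ for both branches.

\begin{proof}
We have $\|S_ig_i\|_{L^1(I;\cD)}\lesssim1$. Let $g_i^>=(1-\chi_0(\rho/\nu))g_i$, so that $\|g_i-g_i^>\|_2\lesssim\nu$. By \eqref{B1}, replacing the $g_i$ by the $g_i^>$ changes $\cJ_0$ by $O(\lambda\nu)$ and $\cJ_1$ by $O(Y\nu)$ in $L^2(\mathcal O_\lambda)$.

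For $\cJ_0$ take $\nu=Y^{-1/6}$ and put $g_i^\flat=\sigma_i^{-2}g_i^>$. The multiplier $\sigma_i^{-2}(1-\chi_0(\rho/\nu))$ has norm $O(\nu^{-2})$ on $L^2$, $Z$ and $\cD$, and $\|\dot g_i^\flat\|_2\lesssim\nu^{-3}X$. By Proposition \ref{division}(i),
\[
\cB_t[\sigma_0\fm](g_1^>,g_2^>)=\cB_t[\fm A\cdot W+\fm B\Phi](g_1^\flat,g_2^\flat).
\]
By \eqref{F1} and \eqref{B1}, the term with $A$ contributes $O(\nu^{-5}X/T)$. By \eqref{F3} and \eqref{B1}, the term with $B$ contributes $O(\nu^{-4}/T)$. Since $\nu^{-5}/T=\lambda\nu$, the first estimate follows.

For $\cJ_1$ take $\nu=Y^{-1}$ and use Proposition \ref{division}(ii). By \eqref{F1}, \eqref{B1} and \eqref{dot}, the term with $A$ contributes $O(X+\log(2Y))$. In the term with $B_1$ we apply \eqref{F3} to the pair $(\sigma_1^{-1}g_1^>,g_2^>)$ and integrate by parts in $t$. Here $\|\sigma_1^{-1}g_1^>\|_2\lesssim\log(2Y)$. By \eqref{B2}, the boundary terms and the term where the factor $t$ is differentiated are $O(\log(2Y))$. By \eqref{B1}, the two other terms are bounded by
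\[
T\int_I\Big(\|\sigma_1^{-1}\partial_tg_1\|_2\|S_2g_2\|_\cD+\|\sigma_1^{-1}g_1^>\|_2\|S_2\partial_tg_2\|_\cD\Big)dt\lesssim L\log(2Y).
\]
The term with $B_2$ is symmetric.
\end{proof}

\subsubsection{A trilinear estimate}
A product of three waves has size $t^{-1}$ in $L^1$, which just fails to be integrable in time. Its Fourier transform is smaller near the origin.

\begin{lemma}\label{tri}
There is $\kappa_0\in(0,\frac12]$ with the following property. For $i=1,2,3$, let $\psi_i=S_{j_i}^{\iota_i}(t)h_i$, with $t\ge1$ and $\|h_i\|_Z+\|\partial_\rho h_i\|_2\le1$. Then
\[
|\mathcal F(\psi_1\psi_2\psi_3)(\xi_0)|\lesssim t^{-1-\kappa_0}\qquad\text{for }|\xi_0|\le4t^{-\frac1{14}}.
\]
\end{lemma}

\begin{proof}
Two of the branches agree, say $j_1=j_2$. The phase $\sum\iota_i\omega_{j_i}(\xi_i)$, restricted to $\xi_1+\xi_2+\xi_3=\xi_0$, is stationary when the three velocities $\iota_i\nabla\omega_{j_i}(\xi_i)$ agree. This implies $\xi_1=\pm\xi_2$. If moreover $\xi_0=0$ and all the $\xi_i$ are nonzero, then $\xi_3=-2\xi_1$, so that
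\[
\omega_{j_3}'(\rho_3)=\omega_{j_1}'(\rho_3/2).
\]
The two sides are analytic and semialgebraic. They are not identical, by convexity if $j_3=j_1$ and by their values at $0$ otherwise. So the set $\mathcal Z$ of solutions is finite.

Let $\nu=t^{-\kappa_1}$ with $\kappa_1>0$ small. We multiply $h_1$ and $h_2$ by $\chi_0(\nu\rho)-\chi_0(\rho/\nu)$. We then multiply $h_3$ by the same function and by a cutoff which removes the $\nu$-neighborhood of $\mathcal Z$ in $\rho$. By \eqref{sup}, each removed part is $O(\nu^{1/2})$ in $L^2$. At each step the two other factors are $O(t^{-1/2})$ in $L^4$, by Proposition \ref{decay}. The total error is thus $O(\nu^{1/2}t^{-1})$.

On the support of the cutoffs, (TS) shows that the differences of the velocities and $|\xi_1+\xi_2+\xi_3|$ cannot all be smaller than $\nu^C$. If $\kappa_1$ is small and $t$ is large, the gradient of the phase is therefore $\gtrsim\nu^C$. We integrate by parts once. This gains a factor $t^{-1}$, and at most one $h_i$ is differentiated. The new symbols are supported in a ball of radius $O(\nu^{-1})$ in $\R^4$, and their derivatives of order at most $3$ are $O(\nu^{-C'})$. Their Fourier transforms are thus $O(\nu^{-C''})$ in $L^1$. H\"older's inequality in $L^2\times L^4\times L^4$ and \eqref{dot} bound the result by $\nu^{-C''-1}t^{-2}$. It suffices to take $\kappa_1$ small.
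\end{proof}

\subsection{The nonlinear Cauchy problem}
We now prove Theorem \ref{main}. System \eqref{sys} is a semilinear symmetric hyperbolic system for $U$. It has a unique local solution with $\jp x^NU\in C_tH^N$, which continues as long as $\|U\|_\infty$ stays bounded and is $O(\e)$ on $[0,1]$. For $N$ large, $f_j$ is continuous in $t$ with values in $Z$, and so is $\partial_\rho f_j$ with values in $L^2$.

We argue on an interval $[1,T_*]$. A \emph{block} is an interval $I=[T,T']$ with $T\in\{1,2,4,\dots\}$ and $T\le T'\le\min(2T,T_*)$. We write $\Delta_Ih=h(T')-h(T)$. By continuity, global existence follows from the next proposition, with $\e_1$ a large multiple of $\e$.

\begin{proposition}\label{boot}
Let $\e\le\e_1$ with $\e_1$ small. Assume that, for $t\in[1,T_*]$ and for every block $I$,
\begin{equation}\label{H}
\|f_\s(t)\|_Z+\|f_\g(t)\|_Z+\|U(t)\|_\infty+T^{\frac12}\|U\|_{L^2(I;W^{K,\infty})}\le\e_1.
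\end{equation}
Then the left side of \eqref{H} is $O(\e+\e_1^2)$.
\end{proposition}

The constants are chosen in the following order. Lemma \ref{zero} below provides $\kappa\in(0,\frac1{14}]$ and $\delta_0>0$. We take $N_1\ge12/(\gamma\kappa)$, then $0<\delta\le\min(\delta_0,\gamma\kappa/60)$, then $N\ge2N_1+4(K+3)/\gamma$, and finally $\e_1$ small.

\subsubsection{Energy and weighted estimates}

\begin{lemma}\label{apriori}
Assume \eqref{H}. Then, for $t\in[1,T_*]$ and for every block $I$,
\begin{gather}
\|\Omega^{\le N_1}U\|_2+t^{\frac12}\|U\|_4+t^\beta\|U\|_\infty+t^{-1}\|\jp xU\|_2+t^{-\delta}\|\partial_\rho f_j\|_2\lesssim\e_1,\label{a1}\\
\|\jp\rho^N\Delta_If_j\|_2+\|\Omega^{\le N}\Delta_If_j\|_2+\|\partial_\rho\Delta_If_j\|_2\lesssim\e_1^2T^\delta,\label{a2}\\
\|\Delta_If_j\|_2\lesssim\e_1^2T^{-\frac17},\label{a3}\\
|\Omega^{\le N_1}\partial_tf_j|\lesssim\e_1^2\sigma_j,\qquad|\partial_\rho\partial_tf_j|\lesssim\e_1^2(1+t\sigma_j).\label{a4}
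\end{gather}
\end{lemma}

\begin{proof}
\emph{Energy estimates.} In \eqref{UV} we have $\|\mathcal K*G\|_p\lesssim\e_1\|U\|_p$. Proposition \ref{decay} therefore gives the bounds for $\|U\|_2$, $\|U\|_4$ and $\|U\|_\infty$. By \eqref{H},
\begin{equation}\label{log}
\int_{t_1}^{t_2}\|U\|_\infty\,dt\lesssim\e_1\big(1+\log(t_2/t_1)\big).
\end{equation}
Moser's inequality, on $\R^2$ and on each circle centered at the origin, gives
\[
\|\cN_l(U)\|_{H^N}+\|\Omega^{\le N}\cN_l(U)\|_2\lesssim\|U\|_\infty\big(\|U\|_{H^N}+\|\Omega^{\le N}U\|_2\big).
\]
Translations and rotations commute with the linear part of \eqref{sys}. Hence \eqref{energy}, \eqref{log} and Gronwall's lemma give $\|U\|_{H^N}+\|\Omega^{\le N}U\|_2\lesssim\e_1t^\delta$. With \eqref{prof}, this proves the first two bounds in \eqref{a2}. Multiplying \eqref{energy} by $\jp x^2$, we get
\[
\frac d{dt}\|\jp x\mathsf e^{\frac12}\|_2\lesssim\e_1+\|U\|_\infty\|\jp x\mathsf e^{\frac12}\|_2,
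\]
and \eqref{log} gives $\|\jp xU\|_2\lesssim\e_1t$.

\emph{The hypotheses of Proposition \ref{integrals}.} We have $\|\sigma_j^{-1}\partial_tf_j\|_2\lesssim\|U\|_4^2\lesssim\e_1^2/t$, and
\begin{equation}\label{NL1}
\|\cN_l(U)\|_{L^1(I;W^{K,\infty})}\lesssim\e_1^2T^{-1}.
\end{equation}
So Proposition \ref{avg} gives $\|v_j\|_{L^2(I;\cD)}\lesssim\e_1T^{-1/2}$. To estimate $\|S_j^+\partial_tf_j\|_\cD$ we decompose in frequency. Each of the $O(\log2T)$ dyadic pieces between $T^{-2}$ and $T^2$ is bounded by $\sum_l\|\cN_l\|_{W^{K,\infty}}$. By Bernstein's inequality, the others add up to $O(T^{-2}\sum_l\|\cN_l\|_{H^{K+2}})=O(\e_1^2T^{-2})$. Thus the functions $\e_1^{-1}f_j^\pm$ satisfy the hypotheses with
\[
L=1+\log T,\qquad X=X(T'):=1+\e_1^{-1}\max_j\sup_{1\le t\le T'}\|\partial_\rho f_j(t)\|_2.
\]

\emph{The increments.} By \eqref{UV}, $\|\mathcal C_l\|_2+t^{-1}\|x\,\mathcal C_l\|_2\lesssim\e_1\|U\|_\infty^2$. In $L^2(\mathcal O_\lambda)$, the last term of \eqref{duh} therefore contributes $O(\e_1^3\lambda/T)$ to $\Delta_If_{j_0}$ and $O(\e_1^3)$ to $\partial_\rho\Delta_If_{j_0}$. By \eqref{F2}, the radial derivative of a quadratic term is
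\[
it\,\cB_t[\sigma_0\Psi\fm](f,f)+(\partial_\rho\sigma_0)\,\cB_t[\fm](f,f)+\sigma_0\sum\cB_t[b'](\dot f,f).
\]
Here and below we omit the indices of the input profiles. The second term is $O(\e_1^2/t)$ in $L^2$. In the third we split $\dot f$ at $\rho=1/T$, and use \eqref{dot} and the first two bounds of \eqref{B1}. For $T^{-1}\le\lambda\le1$ we obtain, in $L^2(\mathcal O_\lambda)$,
\begin{equation}\label{incr}
\begin{aligned}
\Delta_If_{j_0}&=\sum\cJ_0(f,f)+O(\e_1^2\lambda/T),\\
\partial_\rho\Delta_If_{j_0}&=i\sum\cJ_1(f,f)+O\big(\e_1^2(1+\lambda X+\lambda\log2T)\big).
\end{aligned}
\end{equation}
Take $\lambda=1$. Proposition \ref{integrals} gives $\|\partial_\rho\Delta_If_j\|_2\lesssim\e_1^2(X(T')+\log^22T)$. Hence
\[
X(T')\le X(T)+C\e_1\big(X(T')+\log^22T\big).
\]
By induction on $T$, $X(T')\lesssim T^\delta$ if $\e_1$ is small. This completes the proof of \eqref{a2}, and the estimate for $\cJ_0$ gives \eqref{a3}.

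Since $N\ge2N_1$, interpolation between \eqref{a2} and \eqref{a3} shows that the norms $\|\Omega^{\le N_1}\Delta_If_j\|_2$ are summable in $T$. So $\|\Omega^{\le N_1}f_j\|_2\lesssim\e_1$. With \eqref{UV} and Moser's inequality, this completes \eqref{a1}. Finally, Leibniz' rule and \eqref{a1} give $\|\Omega^{\le N_1}\cN_l\|_1+t^{-1}\|x\cN_l\|_1\lesssim\e_1^2$, and \eqref{a4} follows from \eqref{prof}.
\end{proof}

\subsubsection{The gapped mode near zero frequency}
For a conjugate interaction with $j_0=\g$, one has $|\Phi|\ge\omega_\g(\rho_0)-\rho_0>0$ on $\Gamma$. Thus $\chi_0(\rho_0/2)/\Phi\in\cS$. We sum over the terms of \eqref{duh} of this type and define
\begin{equation}\label{bdef}
\fb(t)=\sum\cB_t\Big[\frac{\chi_0(\rho_0/2)\,\fm}{i\Phi}\Big](f,f).
\end{equation}
We claim that
\begin{equation}\label{best}
t\|\fb\|_2+\|\partial_\rho\fb\|_2+\|\Omega^{\le N_1}\fb\|_\infty\lesssim\e_1^2.
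\end{equation}
The first bound is \eqref{B1}. For the second we use \eqref{F2}. The term with $\Psi$ is $O(\e_1^2)$ by \eqref{B1}. The other terms are $O(\e_1^2t^{\delta-\beta})$, by \eqref{dot} with $\nu=1/t$ and Proposition \ref{decay}. For the third bound, note that $\Phi$ is invariant under a simultaneous rotation of the frequencies. So $\Omega$ acts by Leibniz' rule on $\fm$ and on the inputs, and we conclude by the Cauchy-Schwarz inequality.

\begin{lemma}\label{zero}
There exist $\kappa\in(0,\frac1{14}]$ and $\delta_0>0$, independent of $N_1$, $\delta$ and $N$, with the following property. If $\delta\le\delta_0$ and \eqref{H} holds, then for every block $I$
\[
|\Delta_I(f_\g-\fb)(\xi_0)|\lesssim\e_1^2T^{-\kappa}\qquad\text{for }|\xi_0|\le2T^{-\frac1{14}}.
\]
\end{lemma}

\begin{proof}
By \eqref{a4} and \eqref{best} we may assume that $T$ is large. We fix $\xi_0$, and all the expressions below are evaluated at this point.

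\emph{The terms $\mathcal C_l$.} By Taylor's formula and \eqref{UV}, $\mathcal C_l$ is a sum of terms of the types $VVV$ and $V\,\mathcal K*(VV)$, up to an error which is $O(\|U\|_4^4)=O(\e_1^4t^{-2})$ in $L^1$. In the Fourier transform at $\xi_0$, the convolution with $\mathcal K$ amounts to applying the multiplier $\widehat{\mathcal K}(\xi_0-\cdot)$ to the first factor. Lemma \ref{tri} and \eqref{a1} then give $|\widehat{\mathcal C_l}|\lesssim\e_1^3T^{-1-\kappa_0+3\delta}$.

\emph{Splitting of the quadratic terms.} At output frequency $0$, the phase is the function $\Phi^0(\rho_2)$, where $\Phi^0=\iota_1\omega_{j_1}+\iota_2\omega_{j_2}-m$, and $|W|=|\partial_\rho\Phi^0|$. If the interaction is not conjugate, $\partial_\rho\Phi^0$ does not vanish on $(0,\infty)$, by Lemma \ref{disp}. If it is conjugate, $\Phi^0=-m$. In both cases $\Phi^0$ has at most one positive zero $k_0$. We put $k_0=0$ if there is none.

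Let $\nu=T^{-\kappa_2}$ with $\kappa_2>0$ small, and let
\[
\eta=\big(\chi_0(\nu\rho_2)-\chi_0(\rho_2/\nu)\big)\big(1-\chi_0(|\rho_2-k_0|/\nu)\big).
\]
By (TS), and since $\kappa_2$ is small, we have $|\Phi|\gtrsim\nu^C$ on the support of $\eta$. We also have $|W|\gtrsim\nu^C$ there if the interaction is not conjugate. On the support of $1-\eta$, both $\xi_1$ and $\xi_2$ lie in the set
\[
\mathcal E=\{\rho\le3\nu\}\cup\{|\rho-k_0|\le3\nu\}\cup\{\rho\ge(2\nu)^{-1}\},
\]
and $\|\jp\rho^Kf\|_{L^2(\mathcal E)}\lesssim\e_1\nu^{1/2}$ by \eqref{sup}.

Let $b\in\cS$ be one of our symbols. We use the Cauchy-Schwarz inequality, \eqref{sup}, \eqref{dot} and the bound $\|\partial_tf\|_2\lesssim\e_1^2/T$. They give
\begin{equation}\label{z1}
|\cB_t[(1-\eta)b](\dot f,f)|+T|\cB_t[(1-\eta)b](\partial_tf,f)|\lesssim\e_1^2\nu^{\frac12}T^\delta,
\end{equation}
and the same with the inputs exchanged.

Next, let $\tilde b$ be a function of $\xi_2$ supported in $\operatorname{supp}\eta$, with each derivative bounded by a power of $\nu^{-1}$. By \eqref{prof}, $\cB_t[\tilde b](\partial_tf,f)$ is a sum of terms $e^{-it\omega_0}\mathcal F(\cN_l(U)\psi)$. Here $\psi$ is a wave whose profile is the product of $f$ by the smooth function $\tilde b\,(\sigma_1\fa)(\xi_0-\cdot)$. We write $\cN_l(U)=\cN_l^{(2)}(V)+\mathcal C_l$. We apply Lemma \ref{tri} to the first part, and the bound $\|\mathcal C_l\|_2\lesssim\e_1^3t^{-3/2}$ to the second. This yields
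\begin{equation}\label{z2}
|\cB_t[\tilde b](\partial_tf,f)|+|\cB_t[\tilde b](f,\partial_tf)|\lesssim\e_1^2\nu^{-C}T^{-1-\kappa_0+3\delta}.
\end{equation}
If the interaction is not conjugate, one integration by parts in $\xi_1$ gives
\begin{equation}\label{z3}
|\cB_t[\tilde b](f,f)|\lesssim\e_1^2\nu^{-C}T^{-1+\delta}.
\end{equation}

\emph{Conclusion.} For a conjugate interaction we apply \eqref{F3} with $b=\fm/(i\Phi)$. The boundary terms add up to $\Delta_I\fb$. In the other terms we write $b=(1-\eta)b+\eta b$ and use \eqref{z1} and \eqref{z2}.

For the other interactions, Proposition \ref{division}(iii) gives
\[
\fm=(1-\eta)\fm A\cdot W+\Phi\,\fm\Big((1-\eta)B+\frac\eta\Phi\Big).
\]
We treat the first term by \eqref{F1}. We use \eqref{z3} when the derivative falls on $\eta$, and \eqref{z1} otherwise. We treat the second term by \eqref{F3}. Its boundary terms are estimated by \eqref{z1} and \eqref{z3}, and the remaining terms by \eqref{z1} and \eqref{z2}. Altogether
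\[
|\Delta_I(f_\g-\fb)|\lesssim\e_1^2\big(\nu^{\frac12}T^\delta+\nu^{-C}T^{-\kappa_0+3\delta}\big).
\]
The exponent $C$ does not depend on $\kappa_2$, $N_1$, $\delta$ or $N$. It suffices to choose $\kappa_2$ small, and then $\delta_0$ and $\kappa$ small.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{boot}]
For a function $h$ let
\[
E_0=\lambda^{-1}\|h\|,\qquad E_1=\|\partial_\rho h\|,\qquad E_2=\lambda^{-1}\|\Omega^{N_1}h\|,
\]
where the norms are those of $L^2(\lambda/2\le\rho\le2\lambda)$. H\"older's inequality in the variables dual to $(\rho,\alpha)$ gives
\begin{equation}\label{int}
Z_\lambda(h)\lesssim E_0^{\gamma-3/N_1}(E_0+E_1)^{1-\gamma}(E_0+E_2)^{3/N_1}.
\end{equation}
With our choice of constants it follows that, for $Y\ge1$,
\begin{equation}\label{int2}
Y^\kappa E_0+Y^{-15\delta}E_1+Y^{-1}E_2\lesssim\e_1^2\quad\Longrightarrow\quad Z_\lambda(h)\lesssim\e_1^2Y^{-\gamma\kappa/4}.
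\end{equation}
We shall prove that $\jp\lambda^{K+3}Z_\lambda(f_j(t)-f_j(1))\lesssim\e_1^2$ for all $\lambda$, by decomposing $[1,t]$ into blocks.

\emph{The case $\lambda\ge1$.} For $h=\Delta_If_j$, \eqref{a2} and \eqref{a3} give $E_1+E_2\lesssim\e_1^2T^\delta$ and $E_0\lesssim\e_1^2T^{\delta-1/14}\lambda^{-N/2}$. By \eqref{int},
\[
Z_\lambda(\Delta_If_j)\lesssim\e_1^2T^{\delta-\gamma/28}\lambda^{-N\gamma/4}.
\]
This is summable in $T$, and $N\gamma/4\ge K+3$.

\emph{The case $\lambda<1$, $j=\g$.} By \eqref{best} and \eqref{int}, $Z_\lambda(\fb(t))\lesssim\e_1^2$ at all times. So it suffices to consider $h=\Delta_I(f_\g-\fb)$. By \eqref{a2}, \eqref{a4} and \eqref{best}, $E_1\lesssim\e_1^2T^\delta$ and $E_2\lesssim\e_1^2T$. We also have $E_0\lesssim\e_1^2T^{-\kappa}$. This follows from \eqref{a3} and \eqref{best} if $\lambda\ge T^{-1/14}$, and from Lemma \ref{zero} otherwise. We apply \eqref{int2} with $Y=T$ and sum over $T$.

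\emph{The case $\lambda<1$, $j=\s$.} By \eqref{a4}, the increment of $f_\s$ over $[1,\min(t,1/\lambda)]$ satisfies $E_0+E_1+E_2\lesssim\e_1^2$. Now let $I$ be a block with $Y=\lambda T\ge1$, and let $h=\Delta_If_\s$. By \eqref{a4}, $E_2\lesssim\e_1^2Y$. We claim that, in $L^2(\mathcal O_\lambda)$,
\begin{equation}\label{claim}
\cJ_0(f,f)=O(\e_1^2\lambda Y^{-\frac17}),\qquad\cJ_1(f,f)=O(\e_1^2Y^{15\delta}).
\end{equation}
If $T\le Y^{14}$, this follows from Proposition \ref{integrals}, since $X\lesssim Y^{14\delta}$ and $L\lesssim\log(2Y)$.

If $T>Y^{14}$, we replace the profiles on $I$ by the time-independent profiles $f_j(Y^{14})$. By \eqref{a3},
\[
\|f_j(t)-f_j(Y^{14})\|_2\lesssim\e_1^2Y^{-2}\qquad(t\in I).
\]
By Proposition \ref{avg}, the waves associated with both kinds of profiles are $O(\e_1)$ in $L^1(I;\cD)$. By \eqref{B1}, the replacement thus changes $\cJ_0$ by $O(\e_1^2\lambda Y^{-2})$ and $\cJ_1$ by $O(\e_1^2Y^{-1})$. Proposition \ref{integrals} applies to $\e_1^{-1}f_j^\pm(Y^{14})$ with $X=Y^{14\delta}$ and $L=1$. This proves \eqref{claim}.

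We insert \eqref{claim} in \eqref{incr} and use $\lambda T^\delta\le Y^\delta$. This gives $E_0\lesssim\e_1^2Y^{-1/7}$ and $E_1\lesssim\e_1^2Y^{15\delta}$. We apply \eqref{int2} and sum over the dyadic values of $Y$.

We have proved that $\|f_j(t)\|_Z\lesssim\e+\e_1^2$. The derivatives of $V$ of order at most $K$ are sums of terms $\jp D^KS_j^\pm(\fa f_j^\pm)$. Propositions \ref{decay} and \ref{avg}, together with \eqref{NL1}, then give
\[
\|V\|_\infty+T^{\frac12}\|V\|_{L^2(I;W^{K,\infty})}\lesssim\e+\e_1^2.
\]
Since $\|\mathcal K*G\|_{W^{K,\infty}}\lesssim\e_1\|U\|_\infty$, the same holds for $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{boot}, the solution is global and \eqref{H} holds with $\e_1\approx\e$. This gives \eqref{main2}, and \eqref{a1} gives the bounds for $U$ in \eqref{main1}. The operator $\ell$ is bounded on $L^\infty$, and $\sigma_\s\omega_\s\rho^{-2}\in\mathcal M$. The last line of \eqref{inv} and Proposition \ref{decay} therefore give $\|\theta\|_\infty\lesssim\e t^{-2/3}$. This completes \eqref{main1}.

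By \eqref{a3}, $f_j(t)$ converges in $L^2$ to a limit $f_j^\infty$, at the rate $\e^2t^{-1/7}$. Define $U_+$ by the formulas \eqref{inv}, with $G=0$ and $v_j=S_j^+(t)f_j^\infty$. It corresponds to a solution of the linearized system. Since $\|\mathcal K*G\|_2\lesssim\e^2/t$, estimate \eqref{main3} follows from \eqref{UV}.
\end{proof}

\section{Other plane waves}

We turn to the waves \eqref{pw} with $k\ne0$, which are periodic in space and in time.

\begin{theorem}\label{travel}
Let $\phi_*$ be any plane wave \eqref{pw} satisfying \eqref{hyp}. Let $\gamma$ and $N$ be as in Theorem \ref{main}, and let $R>0$. Suppose that the Cauchy data of $\phi$ differ from those of $\phi_*$ by a pair supported in $|x|\le R$, of norm $\e$ in $H^{N+3}\times H^{N+2}$. If $\e$ is small enough, then $\phi$ is global and, for $t\ge0$,
\[
\|\phi-\phi_*\|_\infty\lesssim\e\jp t^{-\frac23},\qquad\big\||\phi|-a\big\|_\infty+\|\nabla_{t,x}(\phi/\phi_*)\|_\infty\lesssim\e\jp t^{-1+\gamma}.
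\]
\end{theorem}

\begin{proof}
Replacing $\phi$ by $\bar\phi$ if necessary, we may assume that $\tau>|k|$. Choose Lorentz coordinates $(t',x')$ with $\mu t'=\tau t-k\cdot x$, so that $\phi_*=ae^{i\mu t'}$. The plane $t'=0$ meets the region $\mathcal G=\{|x|\le R+|t|\}$ in a compact set, on which $|t|\le T_0:=|k|R/(\tau-|k|)$.

For $\e$ small, the solution exists for $|t|\le T_0+1$, and $\phi-\phi_*=O(\e)$ in $C^{N+1}$ there. By finite speed of propagation, $\phi=\phi_*$ outside $\mathcal G$, and we extend $\phi$ by $\phi_*$ to the whole complement of $\mathcal G$. Its Cauchy data on $t'=0$ then satisfy the hypothesis of Theorem \ref{main}. We apply that theorem to $\phi$ and to $\bar\phi(-t',x')$. We obtain a global solution, which extends $\phi$ by uniqueness. In $\mathcal G\cap\{t\ge0\}$ one has $\mu t'\ge(\tau-|k|)t-|k|R$, so the estimates follow from \eqref{main1}.
\end{proof}

\section{Final comments}

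The one-dimensional theorem of \cite{BGR} also covers waves with $F(a^2)\le0$, provided that $a^2F'(a^2)>-2F(a^2)$. These waves have no rest frame and their linearization is not isotropic, so our proof does not apply to them. We do not know whether the loss $t^\gamma$ in the pointwise bound of \eqref{main1} can be removed. We have not tried to optimize $N$ or the exponent in \eqref{main3}.

\begin{thebibliography}{99}
\bibitem{BGR} E. Bukieda, L. Gar\'enaux and B. de Rijk, \emph{Orbital stability of plane waves in the Klein-Gordon equation against localized perturbations}, arXiv:2506.06029.
\bibitem{BR} E. Bukieda and B. de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg-de Vries equation under localized perturbations}, arXiv:2607.08401.
\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, \emph{The Euler-Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017).
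\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 2D quadratic Schr\"odinger equations}, J. Math. Pures Appl. 97 (2012).
\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, \emph{Scattering for the 3D Gross-Pitaevskii equation}, Comm. Math. Phys. 359 (2018).
\bibitem{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008).
\bibitem{GNT1} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Scattering for the Gross-Pitaevskii equation}, Math. Res. Lett. 13 (2006).
\bibitem{GNT2} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Global dispersive solutions for the Gross-Pitaevskii equation in two and three dimensions}, Ann. Henri Poincar\'e 8 (2007).
\bibitem{GNT3} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Scattering theory for the Gross-Pitaevskii equation in three dimensions}, Commun. Contemp. Math. 11 (2009).
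\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, 1983.
\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{The Euler-Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. (2013).
\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991).
\bibitem{LW} D. Li and Y. Wu, \emph{The Cauchy problem for the two dimensional Euler-Poisson system}, J. Eur. Math. Soc. 16 (2014).
\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Well-posedness of strongly dispersive two-dimensional surface wave Boussinesq systems}, SIAM J. Math. Anal. 44 (2012).
\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Klein-Gordon equations with quadratic nonlinearity in two space dimensions}, Math. Z. 222 (1996).
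\bibitem{PS} F. Pusateri and J. Shatah, \emph{Space-time resonances and the null condition for first-order systems of wave equations}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{Ro} L. M. Rodrigues, \emph{Linear asymptotic stability and modulation behavior near periodic waves of the Korteweg-de Vries equation}, J. Funct. Anal. 274 (2018).
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{T} T. Tao, \emph{Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation}, Comm. Partial Differential Equations 25 (2000).
\bibitem{Y} C. You, \emph{Scattering for the repulsive Schr\"odinger-Poisson system at positive density}, arXiv:2612.27938.
\bibitem{Z} P. E. Zhidkov, \emph{Korteweg-de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Math. 1756, Springer, 2001.
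\end{thebibliography}
\end{document}
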